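\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\U}{\mathsf U}
\newcommand{\Alt}{\mathsf{Alt}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pack}{pack}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Collapse of closed flat manifolds of unbounded dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

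\begin{document}
\begin{abstract}
We prove that every finite-dimensional Gromov--Hausdorff limit of closed flat manifolds is a flat orbifold, with no bound on the dimensions of the manifolds, and that such a limit always arises by collapsing the leaves of subspace foliations. The proof rests on dimension-free estimates for the isotropy groups and the diameter of flat orbifolds.
\end{abstract}
\maketitle

\section{Introduction}

Collapse with bounded curvature is usually studied in a fixed dimension, on which the constants in the theory of Cheeger, Fukaya, and Gromov~\cite{CFG,Fuk87} depend. The same goes for the more explicit picture available in the flat case. A Gromov--Hausdorff limit of closed flat $n$-manifolds is a flat orbifold~\cite{BDP}, which Bettiol, Derdzinski, Mossa, and Piccione~\cite{BDMP} identified as the leaf space of a totally geodesic foliation, in response to a problem of Fukaya~\cite[Problem 11.1]{Fuk06}. Both works fix $n$, so as to pass to a subsequence with constant fundamental group. In this paper, we remove the bound on the dimension.

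A closed flat $n$-orbifold is a quotient $M_\pi=\R^n/\pi$ by a crystallographic group $\pi\subset\Iso(\R^n)$, and it is a manifold exactly when $\pi$ is torsion-free. The translations in $\pi$ form a lattice $L_\pi$, and the linear parts form the finite holonomy group $H_\pi$. We call a subspace $W\subset\R^n$ \emph{admissible} if it is $H_\pi$-invariant and \emph{$L_\pi$-generated}, that is, spanned by $W\cap L_\pi$. The affine subspaces parallel to such a $W$ project to the compact leaves of the \emph{subspace foliation} $\mathcal F_W$ of~\cite{BDMP}, whose leaf space $M_\pi/\mathcal F_W$ is again a flat orbifold.

New limits do appear when $n\to\infty$. The tori $\prod_{j\le n}\R/2^{-j}\Z$ converge to an infinite-dimensional torus, and the symmetric products $(\R/\Z)^n/\Sym_n$, rescaled by $1/\sqrt n$, converge to the quadratic Wasserstein space of the circle. The latter is also a limit of closed flat manifolds, since every flat orbifold is~\cite[Thm.~A]{BDP}. Moreover, high-dimensional flat manifolds can imitate positive curvature. Zolotov~\cite{Zol} proved that every finite subset of a round sphere, or of any isometric quotient of a compact connected Lie group with bi-invariant metric, embeds into a closed flat manifold with distortion arbitrarily close to $1$. Thus, no comparison inequality for finite configurations prevents a sphere from being a limit of flat manifolds. Our main result is that, nevertheless, nothing new of finite dimension appears:

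\begin{mainthm}\label{thm:A}
Let $M_i$ be closed flat manifolds, or orbifolds, of arbitrary dimensions, that converge in the Gromov--Hausdorff sense to a compact metric space $X$ of Hausdorff dimension $k<\infty$. Then $X$ is a closed flat $k$-orbifold. Moreover, for all large $i$, there is a subspace foliation $\mathcal F_{W_i}$ of $M_i$ with compact leaves and codimension~$k$, such that:
\begin{enumerate}[\rm (i)]
\item The intrinsic diameters of the leaves of $\mathcal F_{W_i}$ tend to $0$ uniformly;
\item There are affine equivalences $M_i/\mathcal F_{W_i}\to X$ whose bi-Lipschitz constants tend to $1$.
\end{enumerate}
\end{mainthm}

Therefore, the finite-dimensional spaces in the Gromov--Hausdorff closure of the class of \emph{all} closed flat manifolds are precisely the closed flat orbifolds. For instance, a nonflat closed Riemannian manifold lies at a positive distance from this class. If $X$ and the $M_i$ are Riemannian manifolds, then the maps $M_i\to X$ are fiber bundles by~\cite[Thm.~B]{BDMP}. So, for flat manifolds, the fibration theorem~\cite{Fuk87} holds with a threshold that does not depend on the dimension of the total space, see also Corollary~\ref{cor:uniform}. The examples above show that the hypothesis $k<\infty$ cannot be dropped; we do not classify the infinite-dimensional limits.

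The main obstacle is the size of the holonomy. The torus $\R^n/L_\pi$ provided by the first Bieberbach theorem covers $M_\pi$ with degree $|H_\pi|$, which can be $2^nn!$. A volume comparison between the two then loses a factor of order $n$ in lengths. Our second result shows that, up to an exponential factor, all of the holonomy comes from the isotropy of a single point:

\begin{mainthm}\label{thm:B}
There is a universal constant $C_1$ such that every crystallographic group $\pi\subset\Iso(\R^n)$ has a finite subgroup $F$ with $[\pi:L_\pi F]\le C_1^n$. Consequently,
\[
\sqrt n\,(\det L_\pi)^{1/n}\le 5C_1\diam M_\pi .
\]
\end{mainthm}

Products of Klein bottles show that exponential growth of this index is unavoidable. Theorem~\ref{thm:B} also leads to a canonical order in which to collapse a flat orbifold. The \emph{slope} of a lattice $\Lambda$ of rank $r$ is $(\det\Lambda)^{1/r}$. Take the largest sublattice of $L_\pi$ with the least possible slope, pass to the leaf space of the subspace foliation that it spans, and repeat until a point is reached. Let $n_j$ and $s_j$ be the rank and the slope of the sublattice used in the $j$th step, see Section~\ref{sec:diam} for details.

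\begin{mainthm}\label{thm:C}
There is a universal constant $C_2$ such that every closed flat orbifold satisfies
\[
C_2^{-1}\sum\nolimits_j n_js_j^2\;\le\;(\diam M_\pi)^2\;\le\;C_2\sum\nolimits_j n_js_j^2 .
\]
\end{mainthm}

For tori, where the diameter is the covering radius of the lattice, a characterization of this kind is due to Dadush~\cite{Dad}, following Regev and Stephens-Davidowitz~\cite{RS}. It was conditional on the slicing conjecture, since proved by Klartag and Lehec~\cite{KL}. Our upper bound is a direct consequence of~\cite{RS,KL}. The lower bound is a volume argument as in the case of lattices, made possible by Theorem~\ref{thm:B}.

The closest earlier results on quotients in unbounded dimension that we know of concern spheres. Green~\cite{Gre} and Gorodski, Lange, Lytchak, and Mendes~\cite{GLLM} obtained dimension-free lower bounds for the diameters of their quotients. We borrow from~\cite{Gre} the induction through reducible, imprimitive, and primitive groups, as well as a structure theorem for primitive groups that extends work of Collins~\cite{Col08}. Through it, our results depend on the classification of finite simple groups. The new ingredient is a description of how large alternating groups sit inside a crystallographic group. It shows that a high-dimensional flat orbifold without dense sublattices either has exponentially many well-separated points, or resembles a Wasserstein space enough to map almost onto cubes of large dimension.

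Here is an outline of the paper. Section~\ref{sec:prelim} collects the results we need on flat orbifolds, lattices, and finite groups. Alternating groups of blocks are studied in Section~\ref{sec:blocks}. Theorems~\ref{thm:B} and \ref{thm:C} are proved in Sections~\ref{sec:isotropy} and \ref{sec:diam}, respectively. The dichotomy just mentioned is established in Section~\ref{sec:packing}, and Theorem~\ref{thm:A} is derived from it in Section~\ref{sec:limits}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notations}
The following are in force throughout:
\begin{enumerate}[\rm (i)]
\item \emph{Universal} constants depend on nothing, not even on the dimension. We use that the unit ball of $\R^n$ has volume at most $(5/\sqrt n)^n$.
\item For a metric space $X$, we write $\pack(X,r)$ for the largest number of points in $X$ with mutual distances at least $r$.
\item The pair $(A,v)$ denotes the affine map $x\mapsto Ax+v$. If $V$ is a Hermitian space, then $\Iso(V)=\U(V)\ltimes V$. A group of affine maps has \emph{finite holonomy} if its linear parts form a finite group.
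\item If a subspace $E$ is invariant under the linear parts of a group $\Gamma$ of isometries, then $\Gamma$ has an \emph{induced action} on $E$, by $(A|_E,P_Ev)$. Here $P_E$ is the orthogonal projection, which is then equivariant.
\end{enumerate}

\subsection{Subspace foliations}
Let $W\subset\R^n$ be admissible for $\pi$. The induced action on $W^\perp$ defines a crystallographic group $\pi^\perp$, whose lattice $L^\perp$ contains $P_{W^\perp}(L_\pi)$ with finite index, and $M_\pi/\mathcal F_W=W^\perp/\pi^\perp$. This is shown in~\cite[Sec.~4.3]{BDMP}, by arguments that apply equally to groups with torsion. The projection $M_\pi\to M_\pi/\mathcal F_W$ is a submetry, i.e., it maps closed balls onto closed balls of the same radius, and its fibers are the leaves.

The kernel $\pi^0$ of $\pi\to\pi^\perp$ is a crystallographic group in $W$, with lattice $L_\pi\cap W$. Set $Z_W=W/\pi^0$. Each leaf is the image of $Z_W$ under a map that does not increase lengths. Hence, $\diam Z_W$ bounds the intrinsic diameters of all leaves, and also the Gromov--Hausdorff distance between $M_\pi$ and $M_\pi/\mathcal F_W$.

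\begin{lemma}\label{lem:product}
Given $m\ge0$ and $\eta>0$, there is $r_0>0$ with the following property. If $W$ is admissible of codimension $m$, and all nonzero vectors of $L^\perp$ have length at least $\eta$, then
\[
\pack(M_\pi,r)\ge (r_0/r)^m\pack(Z_W,r)\quad\text{for all }0<r\le r_0.
\]
\end{lemma}

\begin{proof}
We may assume $m\geq1$. Let $B\subset W^\perp$ be the ball of radius $\eta/10$ about $0$, and let $3r_0\le\eta/10$. If $\gamma\in\pi^\perp$ moves some point of $B$ by less than $3r_0$, then $|\gamma(0)|\le3\eta/10$, so there is at most one such $\gamma$ with any given linear part. The order of the holonomy group of $\pi^\perp$ is bounded in terms of $m$. Thus, the number of these $\gamma$ is bounded in terms of $m$, and each nontrivial one has linear part $A$ with $\|A-\Id\|\ge c(m)>0$. The points that it moves by less than $3r_0$ lie in a slab of width $6r_0/c(m)$. For small $r_0$, these slabs do not cover $B$, so there is a point $y$ moved at least $3r_0$ by every nontrivial element of $\pi^\perp$.

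It follows that the natural map $Z_W\times B(y,r_0)\to M_\pi$ takes points at distance at least $r$ to points at distance at least $r$. Finally, $\pack(B(y,r_0),r)\ge(r_0/r)^m$.
\end{proof}

Flat orbifolds are Alexandrov spaces of nonnegative curvature, and hence so is any compact Gromov--Hausdorff limit $X$ of them. If $X$ has finite Hausdorff dimension $k$, then $k$ is an integer, and the Bishop--Gromov inequality~\cite[Ch.~10]{BBI} gives
\begin{equation}\label{eq:doubling}
\pack\big(\overline B(x,R),r\big)\le(5R/r)^k\quad\text{for all }x\in X\text{ and }0<r\le R.
\end{equation}

\subsection{Semistable lattices}
Given a lattice $L\subset\R^n$, let $s(L)$ be the least slope of a nonzero sublattice of any rank. In particular, nonzero vectors of $L$ have length at least $s(L)$. Among the sublattices of slope $s(L)$ there is a unique largest one. It has the form $L\cap E(L)$ for a subspace $E(L)$, and the projection of $L$ to $E(L)^\perp$, if nonzero, has least slope greater than $s(L)$, see~\cite{Gra}. The lattice $L$ is \emph{semistable} if $E(L)=\R^n$. Note that $L\cap E(L)$ is always semistable.

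\begin{theorem}[Regev--Stephens-Davidowitz~\cite{RS}, Klartag--Lehec~\cite{KL}]\label{thm:slicing}
There is a universal constant $\beta$ such that every semistable lattice of rank $n$ and slope $s$ has covering radius at most $\beta s\sqrt n$.
\end{theorem}

More precisely, this is proved in~\cite[Sec.~6]{RS} with $\beta$ a universal multiple of the supremum of the isotropic constants of symmetric convex bodies, and that supremum is finite by~\cite{KL}.

\begin{corollary}\label{cor:count}
If $L\subset\R^n$ is a lattice with $s(L)\ge s$, then every ball of radius $s\sqrt n$ contains at most $(5+5\beta)^n$ points of $L$.
\end{corollary}

\begin{proof}
Iterating the above, we get an orthogonal decomposition $\R^n=\bigoplus_jE_j$ such that $L\cap(E_1\oplus\dots\oplus E_j)$ projects to a semistable lattice in $E_j$ of slope $s_j\ge s$. Rescale each $E_j$ by $s/s_j\le1$. This takes the given ball into a ball of the same radius, so we may assume that all $s_j=s$. Then $\det L=s^n$, and $L$ has covering radius at most $\beta s\sqrt n$. The Voronoi cells of the lattice points in question lie in a ball of radius $(1+\beta)s\sqrt n$, and we compare volumes.
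\end{proof}

\subsection{Nonabelian composition factors}
A virtually solvable group $\Gamma$ has a finite subnormal series whose factors are abelian or finite simple. Let $\nu(\Gamma)$ be the sum of the logarithms of the orders of the nonabelian factors. By Schreier's refinement theorem, $\nu(\Gamma)$ does not depend on the series. It is additive in extensions, does not increase on passing to subgroups, and satisfies $\nu(\Gamma)\le\log|\Gamma|$. In particular, $\nu(\Gamma)=\nu([\Gamma,\Gamma])$, and a group with finite holonomy has the same $\nu$ as its group of linear parts.

\begin{theorem}\label{thm:groups}
There is a universal constant $C_0\ge1$ such that the following hold:
\begin{enumerate}[\rm (a)]
\item {\rm (Collins~\cite{Col07})} Every finite group $G\subset\U(n)$ satisfies $\nu(G)\le C_0n^2$;
\item {\rm (Green~\cite[Prop.~4.2]{Gre})} If $n\ge C_0$, and $G\subset\U(n)$ is finite and primitive with scalar subgroup of index at least $e^{n/\log n}$, then $G$ has a normal subgroup isomorphic to $\Alt_t$ with $t\ge n/(C_0\log^4n)$;
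\item {\rm (Praeger--Saxl~\cite{PS})} A primitive subgroup of $\Sym_t$ that does not contain $\Alt_t$ has order at most $4^t$.
\end{enumerate}
\end{theorem}

Part (a) is a weak form of the fact that $G$ has an abelian normal subgroup of index at most $(n+1)!$ if $n\ge71$. For rational groups, the abelian composition factors can be controlled as well. The first step below is a standard device, cf.~\cite{Pyb}.

\begin{lemma}\label{lem:rational}
Every finite group $G\subset\GL(n,\Q)$ satisfies $|G|\le27^ne^{\nu(G)}$.
\end{lemma}

\begin{proof}
Any finite group $G$ has a solvable subgroup of order at least $\alpha(G)=|G|e^{-\nu(G)}$. Indeed, let $N$ be a minimal normal subgroup, and argue by induction on $|G|$. If $N$ is abelian, take the preimage of such a subgroup of $G/N$. Otherwise, the normalizer $G'$ of a nontrivial Sylow subgroup of $N$ is a proper subgroup of $G$ that maps onto $G/N$, by the Frattini argument, so $\alpha(G')\ge\alpha(G/N)=\alpha(G)$.

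Thus, we may assume that $G$ is solvable. By Minkowski's theorems~\cite{Ser}, $G$ embeds in $\GL(n,\mathbb F_3)$, and its $3$-subgroups have order at most $3^{3n/4}$. The action of $G$ on the direct sum of the composition factors of $\mathbb F_3^n$ is completely reducible, and its kernel is a $3$-group. By the P\'alfy--Wolf theorem~\cite{Pal,Wol}, its image has order at most $(3^n)^{9/4}$. Hence, $|G|\le3^{3n}$.
\end{proof}

\begin{lemma}\label{lem:simple}
Let $\rho\colon\Gamma\to S$ be a homomorphism onto a nonabelian simple group, and let $N_1,\dots,N_r$ be normal subgroups of $\Gamma$. Then either $\rho(\bigcap_jN_j)=S$, or $\rho(N_j)$ is trivial for some $j$. In particular, finitely many such homomorphisms with distinct kernels map $\Gamma$ onto the product of their targets.
\end{lemma}

\begin{proof}
The image of a normal subgroup is trivial or equal to $S$, and $\rho(N\cap N')$ contains $[\rho(N),\rho(N')]$. For the last claim, let the $N_j$ be the other kernels.
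\end{proof}

\section{Alternating groups of blocks}\label{sec:blocks}

In this section, all vector spaces are Hermitian. We fix a parameter $a\ge a_0$, where $a_0$ is a large universal constant, and use the superadditive function
\[
\varphi(n)=a\big(n-\sqrt n\big).
\]
Note that $\varphi(1)=0$, and $\varphi(n)\ge an/4$ for $n\ge2$. A pair $(t,d)$ of positive integers is \emph{$a$-large} if $\log t>\frac a4\sqrt d$. We require that $a_0\ge8C_0$, and that $a_0$ be large enough for every $a$-large pair to satisfy
\begin{equation}\label{eq:large}
t\ge100\,C_0^2\,d^3 .
\end{equation}

\subsection{Irreducible groups}
We first split an irreducible group into blocks.

\begin{lemma}\label{lem:blocks}
If $a_0$ is large enough, the following holds. Let $G\subset\U(V)$ be finite and irreducible, with $n=\dim V$ and $\nu(G)>\varphi(n)$. Then there is a unitary $G$-module $\widetilde V\supset V$ with an orthogonal decomposition $\widetilde V=U_1\oplus\dots\oplus U_t$ into \emph{blocks} of dimension $d<n$, which $G$ permutes via $\rho\colon G\to\Sym_t$, such that:
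\begin{enumerate}[\rm (a)]
\item $\varphi(n)-t\varphi(d)\ge\frac a4t\sqrt d$;
\item If $K\subset G$ is normal and $\nu(\rho(K))>\frac a4t\sqrt d$, then $(t,d)$ is $a$-large and $\rho(K)\supset\Alt_t$;
\item Either $\widetilde V=V$, or else $\dim\widetilde V=n+d$ and $\nu(\ker\rho)\le t\varphi(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $G$ is imprimitive. Take $\widetilde V=V$, and a system of imprimitivity with $t\ge2$ minimal. Its members are orthogonal by Schur's lemma, and $\rho(G)$ is a primitive permutation group. Then $\varphi(td)-t\varphi(d)=a\sqrt d\,(t-\sqrt t)$, which gives (a).

Suppose $G$ is primitive. Since $\nu(G)>0$, we have $n\ge2$ and $an/4<\nu(G)\le C_0n^2$, so $n$ is as large as we wish. By Theorem~\ref{thm:groups}~(b), $G$ has a normal subgroup $\Alt_t$ with $t\ge n/(C_0\log^4n)$. By primitivity and Clifford's theorem, $V$ is isotypic under $\Alt_t$. As $2n<t(t-3)/2$, the only nontrivial irreducible representation of $\Alt_t$ of degree at most $n$ is the standard one, on the sum-zero subspace $S\subset\C^t$, see~\cite{Ras}. Hence, $V=S\otimes U$, where $d=\dim U=n/(t-1)$ satisfies $d^2\le t$. Conjugation defines $\rho\colon G\to\operatorname{Aut}(\Alt_t)=\Sym_t$. By Schur's lemma, $g=\rho(g)\otimes h(g)$ for a unitary representation $h$ of $G$ on $U$. Set $\widetilde V=\C^t\otimes U$. Then
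\[
\varphi(n)-t\varphi(d)\ge a\sqrt d\,\big(t-\sqrt d-\sqrt t\big)\ge\tfrac a4t\sqrt d .
\]
Moreover, $\ker\rho$ embeds in $\U(U)$. So $\nu(\ker\rho)=0$ if $d=1$, and $\nu(\ker\rho)\le C_0d^2\le t\varphi(d)$ if $d\ge2$. This proves (a) and (c).

In both cases $\rho(G)$ is primitive. The hypothesis of (b) gives $\log t>\frac a4\sqrt d$ and $|\rho(G)|>4^t$. By Theorem~\ref{thm:groups}~(c), $\rho(G)$ contains $\Alt_t$, and hence so does its nontrivial normal subgroup $\rho(K)$.
\end{proof}

\subsection{Lifting the alternating group}
An affine map whose linear part permutes the blocks $U_j$ induces affine maps between the blocks, and can thus be regarded as a permutation of their disjoint union. We say it is \emph{supported} on a set of blocks if it fixes all other blocks pointwise. The commutator argument below is the classical way of producing $3$-cycles in permutation groups.

\begin{lemma}\label{lem:lift}
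Let $\Gamma\subset\Iso(U_1\oplus\dots\oplus U_t)$ have finite holonomy and permute the blocks via $\rho$, where $\dim U_j=d$, the pair $(t,d)$ is $a$-large, and $\rho(\Gamma)\supset\Alt_t$. Then the blocks can be identified with $U=U_1$, by affine unitary maps, so that $\Gamma$ contains the group $\Alt_t$ of even permutations of the coordinates of $U^t$. Write elements of $\Gamma^0=\ker\rho$ as $b=(b_1,\dots,b_t)$, with $b_j\in\Iso(U)$, and set
\[
\Delta=\big\{h\in\Iso(U):(h,h^{-1},\Id,\dots,\Id)\in\Gamma^0\big\}.
\]
Then $\Delta$ is a group, $b_ib_j^{-1}\in\Delta$ for all $b\in\Gamma^0$ and all $i,j$, and $[\Delta,\Delta]^t\subset\Gamma^0$.
\end{lemma}

\begin{proof}
Let $S$ be a set of $m=\lfloor t/3\rfloor$ indices, and $\Gamma^S=\rho^{-1}(\Alt(S))$. For $j\notin S$, let $N_j$ be the kernel of the action of $\Gamma^S$ on $U_j$. By \eqref{eq:large}, we have $\nu(\Gamma^S/N_j)\le C_0d^2<\log|\Alt_m|$, so $\rho(N_j)$ is nontrivial. By Lemma~\ref{lem:simple}, every even permutation of $S$ is induced by an element of $\Gamma$ supported on $S$.

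Take two such sets that meet only in the index $1$, and elements $\gamma$ and $\gamma'$ supported on them, respectively, both of which move the block $U_1$. Then $\sigma=\gamma\gamma'\gamma^{-1}\gamma'^{-1}$ maps $u\mapsto\gamma u\mapsto\gamma'u\mapsto u$ for each $u\in U_1$, and fixes all other points of the disjoint union of the blocks. Relabel so that $\rho(\sigma)=(1\,2\,3)$, and set $\sigma_3=\sigma$. For $j>3$, let $\sigma_j$ be the conjugate of $\sigma$ by an element that takes $U_3$ to $U_j$ and fixes $U_1$ and $U_2$ pointwise. Each $\sigma_j$ has order $3$, is supported on $\{1,2,j\}$, and agrees with $\sigma$ on $U_1$. Identify $U_2$ with $U_1$ using $\sigma$, and $U_j$ with $U_2$ using $\sigma_j$. Then $\sigma_j$ is the coordinate permutation $(1\,2\,j)$, and these generate $\Alt_t$.

For $b\in\Gamma^0$ and $\tau\in\Alt_t$, the $i$th coordinate of $b\tau b^{-1}\tau^{-1}\in\Gamma^0$ is $b_ib_{\tau^{-1}(i)}^{-1}$. Given $i\ne j$, a suitable $3$-cycle $\tau$ thus yields an element of $\Gamma^0$ supported on three blocks, with $i$th coordinate $h=b_ib_j^{-1}$. Repeat this with a $3$-cycle that meets these three blocks only in the $i$th. We get an element with coordinates $h$ and $h^{-1}$ in two positions, and $\Id$ elsewhere. Conjugating by $\Alt_t$ shows that $h\in\Delta$.

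In particular, $\Delta$ is the set of first coordinates of the elements of $\Gamma^0$ supported on $\{1,2\}$, so it is a group. Finally, the commutator of $(h,h^{-1},\Id,\dots)$ and $(h',\Id,h'^{-1},\Id,\dots)$ is $([h,h'],\Id,\dots,\Id)$.
\end{proof}

\subsection{Clusters}
For an arbitrary finite group, the same alternating group may act in several places at once. The next result collects these places into \emph{clusters} $V_c$. We denote by $V^K$ the subspace fixed by $K$.

\begin{proposition}\label{prop:clusters}
Let $G\subset\U(V)$ be finite, and $n=\dim V$. There exist a normal subgroup $K\subset G$ with $\nu(G/K)\le an$, a unitary $G$-module $\widetilde V\supset V$, and a possibly empty family of mutually orthogonal subspaces $V_c=U_{c,1}\oplus\dots\oplus U_{c,t_c}$ of $\widetilde V$, each an orthogonal sum of blocks of the same dimension $d_c$, such that:
\begin{enumerate}[\rm (a)]
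\item $G$ permutes the subspaces $V_c$, and also the blocks $U_{c,j}$;
\item Each pair $(t_c,d_c)$ is $a$-large, and $V_c\cap V$ has codimension at most $d_c$ in $V_c$;
\item Each even permutation of the blocks of $V_c$ is induced by an element of $G$ that is the identity on $V_c^\perp\subset\widetilde V$;
\item $\sum_ct_cd_c\ge\frac12\big(n-\dim V^K\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider pairs $(\mathcal P,K)$, where $\mathcal P$ is a $G$-invariant set of mutually orthogonal nonzero subspaces of $V$, and $K$ is a normal subgroup of $G$ that preserves each $P\in\mathcal P$, acts trivially on the orthogonal complement of their sum, and satisfies
\begin{equation}\label{eq:budget}
\nu(G/K)+\sum_{P\in\mathcal P}\varphi(\dim P)\le\varphi(n).
\end{equation}
One such pair is $(\{V\},G)$. Choose a pair minimizing $\sum_P(\dim P)^2$. Replacing $K$ by the last term of its derived series, we may assume that $K$ is perfect. If $\mathcal P$ is empty, then $K$ is trivial and we are done.

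\smallskip
\emph{Step 1: Blocks.} Let $G_P\subset\U(P)$ be the group induced by the stabilizer of $P$ in $G$. It is irreducible, since otherwise we could split all members of the $G$-orbit of $P$, by superadditivity of $\varphi$. Also, $\nu(G_P)>\varphi(\dim P)$, since otherwise we could remove that orbit from $\mathcal P$ and replace $K$ by the kernel of its action on the sum of the removed subspaces.

Apply Lemma~\ref{lem:blocks} to one $P$ in each orbit, and induce up to $G$. This gives a unitary $G$-module $\widetilde V\supset V$ containing mutually orthogonal subspaces $\widetilde P\supset P$, whose sum has the same orthogonal complement as the sum of the $P$ has in $V$. Each $\widetilde P$ is a sum of $t_P$ blocks of dimension $d_P$, and $G$ permutes all these blocks. Let $\rho_P\colon K\to\Sym_{t_P}$ be the action on the blocks of $\widetilde P$. For a nonempty $G$-invariant subset $\mathcal S\subset\mathcal P$, let $\rho_{\mathcal S}=(\rho_P)_{P\in\mathcal S}$. We claim that
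\begin{equation}\label{eq:expensive}
\nu\big(\rho_{\mathcal S}(K)\big)>\frac a4\sum_{P\in\mathcal S}t_P\sqrt{d_P}.
\end{equation}
If not, replace each $P\in\mathcal S$ with $\widetilde P=P$ by its blocks, and remove the other members of $\mathcal S$. Replace $K$ by the subgroup of $\ker\rho_{\mathcal S}$ that acts trivially on the removed subspaces. By parts (a) and (c) of Lemma~\ref{lem:blocks}, the new pair still satisfies \eqref{eq:budget}, contradicting minimality.

Taking $\mathcal S$ to be an orbit, we get $\nu(\rho_P(K))>\frac a4t_P\sqrt{d_P}$. By Lemma~\ref{lem:blocks}~(b), and since $K$ is perfect, $\rho_P(K)=\Alt_{t_P}$ and $t_P\ge100$ for all $P\in\mathcal P$.

\smallskip
\emph{Step 2: Classes.} Declare $P$ and $P'$ equivalent if $\ker\rho_P=\ker\rho_{P'}$. Within a class $c$, the $t_P$ have a common value $t_c$. Since all automorphisms of $\Alt_{t_c}$ come from $\Sym_{t_c}$, the blocks of each $\widetilde P$, $P\in c$, have the same $t_c$ distinct stabilizers in $K$. Adding up the blocks with equal stabilizers, we obtain
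\[
V_c=\bigoplus_{P\in c}\widetilde P=U_{c,1}\oplus\dots\oplus U_{c,t_c},\qquad d_c=\dim U_{c,j}=\sum_{P\in c}d_P ,
\]
and a surjection $\rho_c\colon K\to\Alt_{t_c}$. Property (a) holds because $K$ is normal. Applying \eqref{eq:expensive} to the union of the $G$-translates of $c$ gives
\[
t_c\log t_c>\tfrac a4\,t_c\sum_{P\in c}\sqrt{d_P}\ge\tfrac a4\,t_c\sqrt{d_c}.
\]
Together with Lemma~\ref{lem:blocks}~(c), this proves (b). Moreover, the sum of $t_cd_c$ over all classes is at least $n-\dim V^K$.

\smallskip
\emph{Step 3: Discarding dependent classes.} Let $N_e$ be the kernel of the action of $K$ on $V_e$. Call a class $c$ \emph{free} if $\rho_c\big(\bigcap_{e\ne c}N_e\big)=\Alt_{t_c}$. Free classes satisfy (c), and they are permuted by $G$. It remains to show that they account for at least half of $\sum_ct_cd_c$, for then we discard the others.

By Lemma~\ref{lem:simple}, every class that is not free belongs to one of the sets
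\[
\mathcal B_e=\{c\ne e:\rho_c(N_e)\text{ is trivial}\}.
\]
Fix $e$. Let $K^0=\ker\rho_e$, and let $Y_j$ be the kernel of the action of $K^0$ on $U_{e,j}$, so that $\bigcap_jY_j=N_e$. By Lemma~\ref{lem:simple}, $K^0$ maps onto $\prod_{c\in\mathcal B_e}\Alt_{t_c}$, and for each $c\in\mathcal B_e$ some $\rho_c(Y_j)$ is trivial. The $Y_j$ are conjugate in $K$, so $\rho_c(Y_1)$ is trivial. Thus, the above product is a quotient of $K^0/Y_1\subset\U(d_e)$, and
\[
\sum_{c\in\mathcal B_e}t_c\le\sum_{c\in\mathcal B_e}\log|\Alt_{t_c}|\le C_0d_e^2 .
\]
By \eqref{eq:large}, we have $d_c\le t_c$, and hence $\sum_{c\in\mathcal B_e}t_cd_c\le C_0^2d_e^4\le\frac12t_ed_e$. Summing over $e$ concludes the proof.
\end{proof}

\section{Points with large isotropy}\label{sec:isotropy}

In this section, we prove Theorem~\ref{thm:B}. We take $a=a_0$ in the definition of $\varphi$. The induction is carried out for groups that need be neither discrete nor cocompact.

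\begin{proposition}\label{prop:isotropy}
Let $V$ be a Hermitian space of dimension $n$, and let $\Gamma\subset\Iso(V)$ have finite holonomy. Then there is a point $x\in V$ whose isotropy group satisfies $\nu(\Gamma)-\nu(\Gamma_x)\le\varphi(n)$.
\end{proposition}

\begin{proof}
We begin with an observation. Suppose that a group $\Gamma$ with finite holonomy acts on an orthogonal sum $V_1\oplus\dots\oplus V_r$ of subspaces invariant under its linear parts, and that the statement is known in the dimensions of the $V_j$. Set $\Gamma_0=\Gamma$. Successively apply the statement to the image of $\Gamma_{q-1}$ in $\Iso(V_q)$, obtaining $x_q\in V_q$, and let $\Gamma_q\subset\Gamma_{q-1}$ be the stabilizer of $x_q$. By additivity of $\nu$,
\begin{equation}\label{eq:successive}
\nu(\Gamma)-\nu(\Gamma_q)\le\sum_{j\le q}\varphi(\dim V_j),\qquad 1\le q\le r.
\end{equation}

We now argue by induction on $n$. If $\nu(\Gamma)\le\varphi(n)$, as is the case for $n=1$, then any point will do. If the group $G$ of linear parts is reducible, use \eqref{eq:successive} and superadditivity. Otherwise, Lemma~\ref{lem:blocks} applies to $G$, and $\Gamma$ acts on $\widetilde V$ by the same formula $x\mapsto Ax+v$. The projection $\widetilde V\to V$ is equivariant, so it suffices to find $x$ in $\widetilde V$. By Lemma~\ref{lem:blocks}~(a), it is enough to achieve
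\begin{equation}\label{eq:goal}
\nu(\Gamma)-\nu(\Gamma_x)\le\tfrac a4t\sqrt d+t\varphi(d).
\end{equation}
If $\nu(\rho(\Gamma))\le\frac a4t\sqrt d$, this follows from \eqref{eq:successive} applied to $\Gamma^0=\ker\rho$ and the blocks.

In the remaining case, $(t,d)$ is $a$-large and $\rho(\Gamma)\supset\Alt_t$, so Lemma~\ref{lem:lift} applies. The kernel of $\Gamma^0\ni b\mapsto b_1$ lies in $\Delta^t$, and hence
\[
\nu(\Gamma)\le\log|\Alt_t|+C_0d^2+t\,\nu(\Delta).
\]
By induction, there is $u\in U$ whose isotropy group $\Delta'$ in $[\Delta,\Delta]$ satisfies $\nu(\Delta')\ge\nu(\Delta)-\varphi(d)$. The point $x=(u,\dots,u)$ is fixed by $(\Delta')^t\rtimes\Alt_t\subset\Gamma$. Thus, $\nu(\Gamma)-\nu(\Gamma_x)\le C_0d^2+t\varphi(d)$, which implies \eqref{eq:goal} by \eqref{eq:large}.
\end{proof}

For later use, we state the consequence for a whole chain of leaf spaces.

\begin{corollary}\label{cor:orbit}
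Let $C_1=27e^{a_0}$. Let $0=W_0\subset W_1\subset\dots\subset W_m=\R^n$ be admissible subspaces for a crystallographic group $\pi$. Denote by $\pi^{(j)}$ the group induced on $W_{j-1}^\perp$, by $L^{(j)}$ its lattice, and set $N_j=\dim W_{j-1}^\perp$. Then there is $x\in\R^n$ such that, for every $j$, the $\pi^{(j)}$-orbit of $P_{W_{j-1}^\perp}(x)$ is a union of at most $C_1^{N_j}$ cosets of $L^{(j)}$.
\end{corollary}

\begin{proof}
Let $E_j=W_j\cap W_{j-1}^\perp$. Apply \eqref{eq:successive} to the complexifications of $E_m,\dots,E_1$, in this order, and let $x$ be the real part of the resulting point. Taking the real part can only enlarge the stabilizers. The isotropy group $F_j\subset\pi^{(j)}$ of $P_{W_{j-1}^\perp}(x)$ embeds in the holonomy group $H^{(j)}$ of $\pi^{(j)}$, and $\nu(H^{(j)})-\nu(F_j)\le a_0N_j$. By Lemma~\ref{lem:rational}, the number of cosets is
\[
|H^{(j)}|/|F_j|\le27^{N_j}e^{\nu(H^{(j)})-\nu(F_j)}\le C_1^{N_j}.\qedhere
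\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Corollary~\ref{cor:orbit} with $m=1$, and let $F$ be the isotropy group of $x$. The torus $\R^n/L_\pi$ is then covered by at most $C_1^n$ closed balls of radius $\diam M_\pi$. Comparing volumes gives $\det L_\pi\le\big(5C_1\diam M_\pi/\sqrt n\big)^n$.
\end{proof}

\section{The diameter of a flat orbifold}\label{sec:diam}

We define the \emph{canonical filtration} $0=W_0\subset\dots\subset W_m=\R^n$ of $M_\pi$ recursively. Given an admissible subspace $W_{j-1}\neq\R^n$, consider the leaf space
\[
M^{(j)}=M_\pi/\mathcal F_{W_{j-1}}=W_{j-1}^\perp/\pi^{(j)},
\]
with lattice $L^{(j)}$ and dimension $N_j$, and set
\[
E_j=E\big(L^{(j)}\big),\qquad n_j=\dim E_j,\qquad s_j=s\big(L^{(j)}\big),\qquad W_j=W_{j-1}\oplus E_j .
\]
By uniqueness of $E(L^{(j)})$, the subspace $W_j$ is invariant under the linear part of every isometry that normalizes $\pi$. In particular, it is admissible. Note that the canonical filtration of $M^{(j)}$ has the pieces $E_j,\dots,E_m$, with the same slopes.

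Since $L^{(j+1)}$ may be larger than the projection of $L^{(j)}$, the slopes $s_j$ need not increase, in contrast with the case of tori. We therefore also use $\bar s_j=\max_{l\le j}s_l$, with $\bar s_0=0$, and call $j$ a \emph{record} if $\bar s_j>\bar s_{j-1}$.

\begin{lemma}\label{lem:record}
If $j$ is a record, then $\det L^{(j)}\ge\prod_{l\ge j}\bar s_l^{\,n_l}$.
\end{lemma}

\begin{proof}
Let $j'$ be the next record, or $m+1$ if there is none, with the convention $\det L^{(m+1)}=1$. Then $\bar s_l=s_j$ for $j\le l<j'$. The subspace $E=E_j\oplus\dots\oplus E_{j'-1}$ is $L^{(j)}$-generated, and the projection of $L^{(j)}$ to $W_{j'-1}^\perp$ lies in $L^{(j')}$. Hence,
\[
\det L^{(j)}\ge\det\big(L^{(j)}\cap E\big)\det L^{(j')}\ge s_j^{\dim E}\det L^{(j')},
\]
and the claim follows by downward induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Write $z_l=P_{E_l}(z)$ for $z\in\R^n$. For each $v\in L^{(j)}\cap E_j$, some element of $\pi$ acts on $E_j\oplus\dots\oplus E_m$ as the translation by $v$. Given $x,y\in\R^n$, apply such elements to $x$ for $j=m,\dots,1$, in this order. By Theorem~\ref{thm:slicing}, we reach a point $\gamma x$ with $|(y-\gamma x)_j|\le\beta s_j\sqrt{n_j}$ for all $j$. This proves the upper bound.

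For the lower bound, let $x$ be given by Corollary~\ref{cor:orbit}, and set $\varepsilon=1/(15C_1)$. For each record $j$, consider the ellipsoid
\[
\mathcal E_j=\Big\{z\in W_{j-1}^\perp:\sum\nolimits_{l\ge j}|z_l|^2/\bar s_l^{\,2}\le\varepsilon^2N_j\Big\}.
\]
By Lemma~\ref{lem:record}, its volume is at most $(5\varepsilon)^{N_j}\det L^{(j)}$. Choose $y\in\R^n/L_\pi$ uniformly at random. Its projection to $W_{j-1}^\perp/L^{(j)}$ is uniform as well. So this projection lies in the image of $\pi^{(j)}P_{W_{j-1}^\perp}(x)+\mathcal E_j$ with probability at most $(5C_1\varepsilon)^{N_j}=3^{-N_j}$. The $N_j$ are distinct positive integers, so these probabilities add up to less than $1$. Hence, there is $y\in\R^n$ such that, for all $\gamma\in\pi$ and all records $j$, the vector $z=y-\gamma x$ satisfies
\[
\sum\nolimits_{l\ge j}|z_l|^2/\bar s_l^{\,2}>\varepsilon^2\sum\nolimits_{l\ge j}n_l .
\]
Multiplying by $\bar s_j^{\,2}-\bar s_{j-1}^{\,2}$ and summing over $j$, we obtain $|z|^2\ge\varepsilon^2\sum_ln_l\bar s_l^{\,2}$. Therefore, $(\diam M_\pi)^2\ge\varepsilon^2\sum_ln_ls_l^2$.
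\end{proof}

\section{Packing numbers in high dimensions}\label{sec:packing}

The following dichotomy shows that a high-dimensional flat orbifold without dense sublattices cannot look low-dimensional.

\begin{proposition}\label{prop:packing}
For each integer $k\ge1$ there is $\lambda_k>0$ with the following property. For every $\varepsilon\in(0,1)$ there is $\varepsilon'\in(0,1)$ such that every closed flat orbifold $M_\pi$, of any dimension $n\geq1$, with $s(L_\pi)\ge s>0$ satisfies
\[
\pack\big(M_\pi,\varepsilon's\sqrt n\big)\ge2^n\qquad\text{or}\qquad\pack\big(M_\pi,\varepsilon s\sqrt n\big)\ge\lambda_k\,\varepsilon^{-k}.
\]
\end{proposition}

We apply Proposition~\ref{prop:clusters} to $G=H_\pi$ acting on $V=\C^n$, with a parameter $a\ge a_0$ that depends only on $k$ and $\varepsilon$ and is specified in Subsection~\ref{sub:cubes}. There are two cases, according to the dimension of $V^K$.

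\subsection{Few clusters}
Assume $\dim V^K\ge n/2$. The subspace $V'=V^K\cap\R^n$ is admissible. By Lemma~\ref{lem:rational}, the image of $H_\pi$ in $\GL(V')$ has order at most $(27e^a)^n$, since it is a quotient of $H_\pi/K$. Let $x_0$ be a fixed point of the group $F$ in Theorem~\ref{thm:B}. The elements of $F$ whose linear parts are trivial on $V'$ fix $x_0+V'$ pointwise. Thus, the orbit of any point of $x_0+V'$ is a union of at most $(27e^aC_1)^n$ cosets of $L_\pi$. By Corollary~\ref{cor:count}, this orbit has at most $\Lambda^n$ points in the ball $B(x_0,R)$, where $R=s\sqrt n$ and $\Lambda=27e^aC_1(5+5\beta)$.

Set $\varepsilon'=1/(16\Lambda^2)$. The ball of radius $R/2$ about $x_0$ in $x_0+V'$ contains a set $\Sigma$ of at least $(4\varepsilon')^{-n/2}=(2\Lambda)^n$ points with mutual distances at least $2\varepsilon'R$. A point of $\R^n$ is at distance less than $\varepsilon'R$ from at most one point of $\Sigma$, and in that case it lies in $B(x_0,R)$. Hence, in $M_\pi$, each point of $\Sigma$ is at distance less than $\varepsilon'R$ from at most $\Lambda^n$ points of $\Sigma$. A greedy selection gives $\pack(M_\pi,\varepsilon'R)\ge2^n$, which is the first alternative.

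\subsection{The orbifold of a cluster}
From now on, assume $\dim V^K<n/2$, so that
\[
N=\sum\nolimits_ct_cd_c\ge n/4 .
\]
The group $\pi$ acts on $\widetilde V$ by $x\mapsto Ax+v$. Let $\Gamma_c\subset\pi$ be the subgroup of those $(A,v)$ with $A|_{V_c^\perp}=\Id$ and $v\in V_c$. It acts faithfully on $V_c$, and conjugation by $\pi$ permutes the groups $\Gamma_c$ as it permutes the clusters. Elements of $\pi$ with $A|_{V_c^\perp}=\Id$ act on $V_c^\perp$ by translations, so their commutators lie in $\Gamma_c$. By Proposition~\ref{prop:clusters}~(c), $\Gamma_c$ therefore induces all even permutations of the blocks of $V_c$.

Lemma~\ref{lem:lift} now gives identifications $V_c=U_c^{t_c}$, subgroups $\Alt_{t_c}\subset\Gamma_c$, and groups $\Delta_c\subset\Iso(U_c)$. The product of the groups $\Alt_{t_c}$ is a finite subgroup of $\pi$, and we move the origin to one of its fixed points in $\R^n$. The identifications of the blocks are then linear.

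\begin{lemma}\label{lem:real}
There is a real form $U_c^{\R}$ of $U_c$ such that:
\begin{enumerate}[\rm (a)]
\item If $w_1,\dots,w_{t_c}\in U_c^{\R}$ have sum zero, then $(w_1,\dots,w_{t_c})\in V_c$ lies in $\R^n$;
\item $\Delta_c$ acts on $U_c^{\R}$ as a crystallographic group;
\item $\diam\big(U_c^{\R}/\Delta_c\big)\ge\ell_c$, where $\ell_c=\kappa s\sqrt{d_c}$ and $\kappa=1/(8C_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $c$ from $U_c$, $\Delta_c$, $t_c$, and $d_c$. The group $\Alt_t$ acts trivially on $V_c/(V_c\cap V)$, which has dimension at most $d<t-1$. Hence, for $\sigma\in\Alt_t$, the image of $\sigma-\Id$ is the same on $\widetilde V$ as on $V$, and it is the complexification of an $L_\pi$-generated subspace of $\R^n$. Let $\iota(u)=(u,-u,0,\dots,0)$. The subspace $\iota(U)$ is the intersection of these images for $\sigma=(1\,2\,3)$ and $\sigma=(1\,2\,4)$, so it is also such a complexification. Set $U^{\R}=\iota^{-1}(\R^n)$. Then (a) follows from the $2$-transitivity of $\Alt_t$.

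Let $h\in\Delta$ and $w\in U^{\R}$. Applying $(h,\Id,\Id,h^{-1},\Id,\dots)\in\pi$ to $\iota(w)$, we see that $y=(hw,-w,0,h^{-1}(0),0,\dots)$ lies in $\R^n$. So does $y-(1\,3\,5)y=(hw,0,-hw,0,\dots)$, and hence $hw\in U^{\R}$. Thus, $\Delta$ preserves $U^{\R}$. It has finite holonomy, and, by its definition, its translations form the lattice $\iota^{-1}(L_\pi)$ of rank $d$. This proves (b).

Since $\iota$ multiplies lengths by $\sqrt2$, this lattice has slope at least $s/\sqrt2$. So (c) follows from Theorem~\ref{thm:B}.
\end{proof}

Projecting a curve $u_c\colon[0,1]\to U_c^{\R}$ to $U_c^{\R}/\Delta_c$ can thus yield a minimizing geodesic of length $\ell_c$. We fix such a curve, so that
\begin{equation}\label{eq:segment}
\dist\big(\Delta_c\,u_c(r),\,u_c(r')\big)=\ell_c\,|r-r'|,\qquad r,r'\in[0,1].
\end{equation}

\subsection{Maps onto cubes}\label{sub:cubes}
For $x\in\R^n$, let $x_{c,j}$ be its component in $U_{c,j}$. Given $i\ne j$, define
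\[
\delta^c_{ij}(x)=\inf_\gamma|\gamma(x_{c,i})-x_{c,j}|,
\]
where $\gamma$ ranges over the elements of $\Gamma_c$ that are supported on three blocks, permute them cyclically, and take $U_{c,i}$ to $U_{c,j}$. This definition involves no identification of the blocks. Therefore, $\pi$ permutes the functions $\delta_{ij}^c$ as it permutes the blocks. On the other hand, each such $\gamma$ is the product of a $3$-cycle in $\Alt_{t_c}$ and an element of $\Gamma_c$ that preserves all blocks and is supported on three of them. By Lemma~\ref{lem:lift}, the coordinates of the latter lie in $\Delta_c$, and its $j$th coordinate can be any element of $\Delta_c$. Hence,
\begin{equation}\label{eq:delta}
\delta_{ij}^c(x)=\dist\big(\Delta_c\,x_{c,i},\,x_{c,j}\big).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:packing}]
It remains to establish the second alternative in the present case. Set $h=1/(12k)$. For $1\le l\le k$, let $p_l=\frac23+4(l-1)h$, and let
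\[
f_l(r)=\max\{0,\,h-|r-p_l-h|\}.
\]
These functions are $1$-Lipschitz, have disjoint supports in $[\frac23,1]$, and satisfy $f_l(p_l+\theta)=\theta$ for $0\le\theta\le h$. Define $\Phi=(\Phi_1,\dots,\Phi_k)\colon\R^n\to\R^k$ by
\[
\Phi_l(x)=\sum_c\frac{t_cd_c}N\cdot\frac1{t_c(t_c-1)}\sum_{i\ne j}f_l\!\left(\frac{\delta_{ij}^c(x)}{\ell_c}\right).
\]
This map is $\pi$-invariant, so it descends to $M_\pi$. By \eqref{eq:delta} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:lipschitz}
|\Phi_l(x)-\Phi_l(y)|\le\frac2{\kappa sN}\sum_{c,j}\sqrt{d_c}\,|x_{c,j}-y_{c,j}|\le\frac{2|x-y|}{\kappa s\sqrt N}\le\frac{4|x-y|}{\kappa s\sqrt n}.
\end{equation}

Given $\theta\in[0,h]^k$, we construct a point $x_\theta\in\bigoplus_cV_c$ as follows. In the cluster $V_c$, let $q=\lfloor(t_c-1)/2k\rfloor$. For each $l$, set $q$ of the first $t_c-1$ coordinates equal to $u_c(p_l+\theta_l)$, and set the rest of them equal to $u_c(0)$. Choose the last coordinate so that the sum of all coordinates vanishes. By Lemma~\ref{lem:real}~(a), $x_\theta\in\R^n$.

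Consider a pair $i\ne j$ that does not involve the last index. By \eqref{eq:segment} and \eqref{eq:delta}, the ratio $\delta_{ij}^c(x_\theta)/\ell_c$ equals $p_l+\theta_l$ if the two coordinates were chosen as $u_c(0)$ and $u_c(p_l+\theta_l)$, for some $l$, and is at most $\frac13$ otherwise. For a given $l$, the proportion of ordered pairs of the first kind is
\[
\frac{2q\,(t_c-1-kq)}{t_c(t_c-1)}=\frac1{2k}+O\!\left(\frac k{t_c}\right),
\]
with a universal implied constant. The proportion of pairs that involve the last index is $2/t_c$, and $0\le f_l\le1$. Since $t_c>e^{a/4}$, we may choose $a=a(k,\varepsilon)$ so large that
\[
\big|\Phi_l(x_\theta)-\theta_l/2k\big|\le\varepsilon\quad\text{for all }l\text{ and }\theta .
\]

Let $\theta/2k$ range over a grid of spacing $(2+4/\kappa)\varepsilon$ in the cube $[0,h/2k]^k$. Such a grid has at least $\lambda_k\varepsilon^{-k}$ points, with $\lambda_k$ depending only on $k$. For distinct grid points, some $\Phi_l(x_\theta)$ differs by at least $4\varepsilon/\kappa$. By \eqref{eq:lipschitz}, the corresponding points of $M_\pi$ are at distance at least $\varepsilon s\sqrt n$.
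\end{proof}

\begin{remark}
Neither alternative can be omitted. For the torus $\R^n/\Z^n$, which has no clusters, it is the first that the proof produces. For $(\R/\Z)^n/\Sym_n$ the first one fails when $n$ is large, because the rescaled spaces converge to a compact limit.
\end{remark}

\section{Finite-dimensional limits}\label{sec:limits}

We first extract a single noncollapsed leaf space of bounded dimension.

\begin{lemma}\label{lem:quotient}
Suppose that closed flat orbifolds $M_i$ converge to a compact space $X$ of finite Hausdorff dimension $k$, and that $X$ is not a point. Then, along a subsequence, there are terms $W_i$ of the canonical filtrations of $M_i$ with the same codimension $m\ge1$, such that the nonzero vectors in the lattices of $M_i/\mathcal F_{W_i}$ have lengths bounded away from $0$.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{sec:diam} for $M=M_i$, suppressing the index $i$. Set $\tau_j=\sum_{l\ge j}n_ls_l^2$ and $D_j=\diam M^{(j)}$. By Theorem~\ref{thm:C},
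\begin{equation}\label{eq:tails}
C_2^{-1}\tau_j\le D_j^2\le C_2\tau_j .
\end{equation}
In particular, there is $\tau>0$ such that $\tau_1\ge\tau$ for all large $i$.

We claim that $\max_jn_js_j^2$ does not tend to $0$. Suppose it does, and set $J=5^k+1$ and $\vartheta=1/(18C_2^2)$. The sequence $\tau_j$ then decreases to $0$ in steps that become arbitrarily small. So there are indices $j_0<\dots<j_J$, depending on $i$, with $\tau_{j_q}\to\tau\vartheta^q$ as $i\to\infty$. By \eqref{eq:tails}, there is $r>0$ such that, for all large $i$,
\[
D_{j_{q-1}}\ge3D_{j_q}\quad\text{and}\quad D_{j_q}\ge2r,\qquad1\le q\le J.
\]
Every point of $M^{(j_{q-1})}$ is within $D_{j_q}$ of any given fiber of the submetry $M^{(j_{q-1})}\to M^{(j_q)}$. Hence, each fiber has diameter at least $D_{j_{q-1}}-2D_{j_q}\ge2r$ as a subset of $M^{(j_{q-1})}$.

Fix $x\in M$. The fiber through the image of $x$ is connected, so it contains a point at distance exactly $r$ from that image. Lift this point to $z_q\in M$ with $\dist(x,z_q)=r$. If $p<q$, then $z_p$ and $x$ have the same image in $M^{(j_{q-1})}$, while the image of $z_q$ is at distance $r$ from it. Thus, $\dist(z_p,z_q)\ge r$. In the limit, we find $J$ points of $X$ in a closed ball of radius $r$, with mutual distances at least $r$. This contradicts \eqref{eq:doubling} and proves the claim.

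Hence, along a subsequence, there are $\xi\in(0,1)$ and indices $j$, depending on $i$, with $n_js_j^2\ge\xi^2$. The orbifold $Q_i=M^{(j)}$ has dimension $N_j\ge n_j\geq1$, so its lattice satisfies $s(L^{(j)})\ge\xi/\sqrt{N_j}$. It only remains to show that $N_j$ is bounded.

Since $Q_i$ is a $1$-Lipschitz image of $M_i$, \eqref{eq:doubling} gives a constant $b$ such that
\begin{equation}\label{eq:polynomial}
\pack(Q_i,r)\le\pack(M_i,r)\le\pack(X,r/2)\le b\,r^{-k}
\end{equation}
for each fixed $r\in(0,1]$ and all large $i$. Choose $\varepsilon\in(0,1)$ with $\lambda_{k+1}\varepsilon^{-k-1}>b(\varepsilon\xi)^{-k}$, and apply Proposition~\ref{prop:packing} to $Q_i$, with $k+1$ in place of $k$ and $s=\xi/\sqrt{N_j}$. The second alternative fails for large $i$, so $2^{N_j}\le b(\varepsilon'\xi)^{-k}$.
\end{proof}

All the ingredients for the main result are now in place.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
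Write $M_i=\R^{n(i)}/\pi_i$. We first prove the statement along a subsequence. Let $m\ge0$ be the largest integer such that, along some subsequence, there are admissible subspaces $W_i$ of codimension $m$ for which the nonzero vectors of the lattices $L_i^\perp$ have lengths bounded away from $0$. The value $0$ is always possible, and $m\le k$ by Lemma~\ref{lem:product} and \eqref{eq:polynomial}. Pass to such a subsequence, and set $Z_i=Z_{W_i}=W_i/\pi_i^0$.

By Lemma~\ref{lem:product} and \eqref{eq:polynomial}, there is a constant $b'$ with
\[
\limsup_{i\to\infty}\,\pack(Z_i,r)\le b'r^{m-k}\quad\text{for all small }r>0.
\]
As the $Z_i$ are length spaces, their diameters are also bounded. By Gromov's compactness theorem, they subconverge to a compact space $Z$, which has Hausdorff dimension at most $k-m$.

We claim that $Z$ is a point. Otherwise, Lemma~\ref{lem:quotient} provides terms $W_i'\subset W_i$ of the canonical filtrations of $Z_i$, of fixed codimension $m'\ge1$ in $W_i$. The induced action of $\pi_i$ on $W_i$ normalizes $\pi_i^0$, so $W_i'$ is $H_{\pi_i}$-invariant. It is spanned by vectors of $L_{\pi_i}\cap W_i$, and hence it is admissible for $\pi_i$. Suppose that $\gamma\in\pi_i$ acts on $(W_i')^\perp$ as the translation by a vector $v\ne0$. If $P_{W_i^\perp}(v)\ne0$, then this component is a nonzero vector of $L_i^\perp$. If it vanishes, then $\gamma\in\pi_i^0$, and $v$ belongs to the lattice of $Z_i/\mathcal F_{W_i'}$. In both cases $|v|$ is bounded away from $0$. Since $W_i'$ has codimension $m+m'$, this contradicts the maximality of $m$.

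Thus, $\diam Z_i\to0$. This gives (i), and shows that the leaf spaces $M_i/\mathcal F_{W_i}$ converge to $X$. Write them as $\R^m/\pi_i^\perp$. The determinants of the lattices $L_i^\perp$ are bounded, by Theorem~\ref{thm:B}. By Mahler's compactness theorem, after passing to a subsequence, $L_i^\perp=B_i(L)$ for a lattice $L\subset\R^m$ and linear maps $B_i\to\Id$.

Conjugated by $B_i^{-1}$, the holonomy groups become uniformly bounded subgroups of the discrete group $\GL(L)$. So we may assume that they all equal one finite group $H$, which is orthogonal because $B_i\to\Id$. Affine groups with translation lattice $L$ and linear part $H$ are classified, up to conjugation by translations, by the finite group $H^1(H,\R^m/L)$. Along a further subsequence, each $\pi_i^\perp$ is therefore conjugate to a single crystallographic group $\pi_*$ by an affine map with linear part $B_i$. It follows that $X=\R^m/\pi_*$, that $m=k$, and that (ii) holds.

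Finally, the metric space $X$ determines $\pi_*$ up to conjugation by an isometry~\cite{Lan}. Let $e_i\in[0,\infty]$ be the infimum, over all admissible $W$ of codimension $k$ and all affine equivalences $M_i/\mathcal F_W\to X$, of the sum of $\diam Z_W$ and the logarithm of the bi-Lipschitz constant. By the above, every subsequence of $(e_i)$ has a further subsequence tending to $0$. So $e_i\to0$, and the statement holds for the whole sequence.
\end{proof}

We close with a uniform version, in which the constant does not depend on the dimension of the flat orbifold.

\begin{corollary}\label{cor:uniform}
Given $k\ge0$ and $D,\varepsilon>0$, there is $\delta>0$ with the following property. Suppose that a closed flat orbifold $M$, of any dimension, is within Gromov--Hausdorff distance $\delta$ of a compact Alexandrov space of dimension at most $k$, curvature at least $-1$, and diameter at most $D$. Then $M$ has a subspace foliation of codimension at most $k$ whose leaves are compact and have intrinsic diameter at most $\varepsilon$.
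\end{corollary}

\begin{proof}
This class of Alexandrov spaces is compact in the Gromov--Hausdorff topology~\cite[Ch.~10]{BBI}. A sequence of counterexamples with $\delta\to0$ would thus subconverge to a space of dimension at most $k$, contradicting Theorem~\ref{thm:A}.
\end{proof}

\end{document}
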